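\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}
\begin{center}
{\Large\bf Brane Tensions and Nonlinear Gravity \\ in 6D Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the gravitational field of matter on two conical 3-branes in 6D chiral gauged supergravity. At linear order around a flat vacuum, the exchange of massive gravitons is known to be independent of the brane tensions. We extend this property to the full nonlinear classical dynamics, scalar fields included, by mapping the model exactly onto one with no tensions. Up to constant rescalings, the two tensions and the monopole number enter only through one combination, which equals one whenever a flat vacuum exists. For sources that need a finite thickness we give a regularization in which the equivalence stays exact. As applications we obtain a consistent 4D reduction for arbitrary tensions and, in closed form, the complete linear interaction between brane sources at all distances.
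\end{abstract}
\vspace{0.3cm}
{\small{\it Keywords}:\\ Codimension Two Branes, Large Extra Dimensions, Gauged Supergravity}

\section{Introduction}

The vacuum energy of a 3-brane in six dimensions can open a deficit angle in the transverse space and leave the brane flat. This is the starting point of the proposal of supersymmetric large extra dimensions \cite{SLED}, which is usually realized in the Salam-Sezgin model \cite{SS} or in its anomaly free extensions \cite{NS}. The flat vacua with two conical branes are the warped solutions of \cite{GGP,warped}, which we call GGP solutions. They exist only if the tensions obey one relation, imposed by flux quantization. One would like to know whether the gravitational physics seen on a brane depends on the tensions in any other way.

Salvio \cite{Salvio} showed that one part of it does not. The linear exchange of massive gravitons on a GGP vacuum is the same as on the round sphere, up to a redshift on one brane. He took this as evidence for a general decoupling between gravitational interactions and brane vacuum energy. His analysis leaves out the scalars, which couple to every source with a trace, as well as all nonlinear effects and all tensions that admit no flat vacuum.

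Other results cover further pieces of the problem. The free scalar fluctuations were studied in \cite{LP,Kick,PRS}, and Ref.~\cite{Kick} noticed that the axisymmetric ones obey, in suitable variables, the same equations on all conical vacua. Far below the Kaluza-Klein (KK) scale, brane matter sees a Brans-Dicke theory with $\omega_{BD}=1/2$ \cite{Arroja}. The field of a point mass was found at distances much larger and much smaller than the KK length in \cite{BvNW}. Exact time dependent solutions of scaling or separable form were given in \cite{scaling,KM,CS}. Finally, for {\it equal} tensions the branes can be removed by rescaling the azimuthal angle, a familiar device \cite{GP,KK}. It fails for unequal tensions, which warp the space.

Here we establish the decoupling at the nonlinear level. We give a pointwise change of variables that turns the model with two arbitrary tensions into a model with none, in the whole sector excited by neutral brane matter. It preserves the action and the fields induced on one brane, and it rescales those induced on the other by a constant. We then solve the linear problem on the sphere with all scalars included, and so obtain the complete correction to Newton's law for every GGP vacuum.

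The bulk symmetry we use is not new. It is the $SO(2,1)$ duality of the circle reduced Salam-Sezgin model, which Ma, Pang and L\"u derived and applied to rotating strings \cite{MPL}. It is an instance of the symmetries of \cite{MS}, and the element we need is a dilatonic Harrison transformation \cite{Harrison}. What we add is its action on conical branes and on their matter, and the consequences just listed.

\section{The Model and its Sources}

We adopt the normalizations of \cite{Salvio}. The action is
\bea S&=&\int d^6X\sqrt{-G}\left\{\frac{1}{\kappa^2}\left[R-\frac14(\partial\phi)^2-\frac{e^{-\phi/2}}{L^2}\right]-\frac14e^{\phi/2}F^2\right\}\nonumber\\
&&+\sum_{i=1,2}\left(-T_i\int d^4x\sqrt{-\gamma_i}+S_i\right),\label{S}\eea
where $L^2\equiv\kappa^2/(8g_1^2)$ and $g_1$ is the $U(1)_R$ gauge coupling. Brane $i$ has induced metric $\gamma_{i\,\mu\nu}$, tension $T_i$ and matter action $S_i$. The matter couples to the metric and possibly to the dilaton, but not to the other bulk fields. The deficit angles are $2\pi(1-\alpha_i)$, with
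\be \alpha_i\equiv1-\frac{\kappa^2T_i}{4\pi}.\ee
Our only assumption on the tensions is $\alpha_i>0$.

\vspace{0.3cm}{\it The sector excited by the branes.}
The internal space is a topological sphere with the branes at its poles. It carries a monopole along a normalized generator $Q$ of the gauge group. Brane sources may depend arbitrarily on $x^\mu$, but they are invariant under rotations of the azimuthal angle $\varphi\sim\varphi+2\pi$ and under the reflection $\varphi\to-\varphi$, $\mathcal A\to-\mathcal A$. The invariant metric and gauge field are
\be ds^2=e^{\phi/2}\left(g_{ab}\,dx^adx^b+L^2\rho^2d\varphi^2\right),\qquad \mathcal A=\frac{\sqrt2L}{\kappa}\,\chi\,Q\,d\varphi.\label{ansatz}\ee
Here $g_{ab}$, $\phi$, $\rho$ and $\chi$ are arbitrary functions of the five remaining coordinates $x^a$, and the branes are the two boundaries of this 5D space. The hyperscalars and the other gauge fields have no source and can be set to zero. So can the 3-form field strength, which enters the action quadratically and whose Bianchi identity is satisfied because $F\wedge F=0$. This is why these fields do not appear in (\ref{S}).

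Let $y$ be the distance from brane $i$ in the metric $g_{ab}$. We call a configuration {\it conical} if, in Gaussian coordinates, $g_{\mu\nu}$, $\phi$, $\chi$ and $\rho/y$ are smooth functions of $x^\mu$ and $y^2$, and
\be \frac{L\rho}{y}\to\alpha_i,\qquad\chi\to\chi_i\qquad(y\to0),\label{bc}\ee
with constant $\chi_i$. These are the junction conditions of a pure tension brane. We choose the gauge $\chi_1=0$. Dirac quantization then gives $\chi_2=2g_1N/\overline g$, where $\overline g$ is the coupling of the monopole field and $N>0$ is the monopole number. We define
\be \zeta\equiv\frac{\chi_2}{2\sqrt{\alpha_1\alpha_2}}=\frac{g_1N}{\overline g\sqrt{\alpha_1\alpha_2}},\qquad k\equiv\sqrt{\frac{\alpha_1}{\alpha_2}}.\label{zeta}\ee
The condition for a GGP vacuum is $\zeta=1$ \cite{GGP,warped,Salvio}. We do not impose it until Section \ref{linear}.

Let $\hat G_{MN}\equiv e^{-\phi/2}G_{MN}$. Contracting indices on the right with $\hat G_{MN}$, a Weyl rescaling gives
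\be \sqrt{-G}\left[R-\frac14(\partial\phi)^2\right]=\sqrt{-\hat G}\left\{e^\phi\left[\hat R-2\hat\nabla^2\phi-(\partial\phi)^2\right]-\frac12\hat\nabla^2e^\phi\right\}.\ee
On a conical configuration the last term gives no contribution at the branes, and the delta functions in $R$ cancel the tension terms in (\ref{S}). Away from the branes we have
\bea &&\hat R=R[g]-\frac{2\nabla^2\rho}{\rho},\qquad\hat\nabla^2\phi=\nabla^2\phi+\partial\ln\rho\cdot\partial\phi,\nonumber\\
&&\frac{\kappa^2}{4}\hat G^{MP}\hat G^{NQ}F_{MN}F_{PQ}=\frac{(\partial\chi)^2}{\rho^2}.\eea
In terms of
\be \tau\equiv\chi+i\rho,\qquad e^\sigma\equiv\rho\,e^\phi,\ee
the action is therefore $S=S_0+S_1+S_2$, with
\be S_0=\frac{2\pi L}{\kappa^2}\int d^5x\sqrt{-g}\,e^\sigma\left[R[g]-2\nabla^2\sigma-(\partial\sigma)^2-\frac{\partial\tau\cdot\partial\overline\tau}{({\rm Im}\,\tau)^2}-\frac1{L^2}\right].\label{S0}\ee
As found in \cite{MPL}, the Lagrangian is invariant under real M\"obius transformations of $\tau$ at fixed $g_{ab}$ and $\sigma$. The tensions now appear only in the boundary conditions (\ref{bc}).

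\vspace{0.3cm}{\it Thin and thick sources.}
For a thin brane, $S_i$ is a functional of $\gamma_{i\,\mu\nu}$, of the dilaton on the brane and of matter fields $\Psi_i$. This is enough at first order in the sources. At higher orders a source other than a tension must be given a thickness, because the fields it produces diverge at its position \cite{Cline}. The thin action does not say how the coupling continues off the brane, so a choice is needed. We define
\be \tilde\rho_i\equiv\frac{|\tau-\chi_i|^2}{\alpha_i\,\rho},\qquad e^{\tilde\phi_i}\equiv\frac{e^\sigma}{\alpha_i\tilde\rho_i},\qquad d\tilde s_i^2\equiv e^{\tilde\phi_i/2}\left(g_{ab}\,dx^adx^b+L^2\tilde\rho_i^2d\varphi^2\right),\label{tilde}\ee
and denote this metric by $\tilde G_i$. Equivalently,
\be \tilde\rho_i=(1+w_i^2)\frac{\rho}{\alpha_i},\qquad e^{\tilde\phi_i}=\frac{e^\phi}{1+w_i^2},\qquad w_i\equiv\frac{\chi-\chi_i}{\rho}.\label{w}\ee
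The gauge invariant quantity $w_i$ is proportional to the flux through a circle around the brane, divided by the length of the circle in the metric $\hat G_{MN}$. Since $w_i^2=O(y^2)$, the fields (\ref{tilde}) reduce on brane $i$ to the induced metric and dilaton. The factor $1/\alpha_i$ removes the deficit angle from $\tilde G_i$, so that the normalization of a transverse profile does not involve the tension. No property of the other brane enters the definition.

By a thick source we mean any generally covariant action
\be S_i=S_i[\tilde G_i,\tilde\phi_i,\Psi_i]\label{thick}\ee
for matter that has the symmetries above and is confined near brane $i$. It may contain a dilaton potential, or be an effective action that includes loops of brane fields. A thin source is the special case in which only the values at $y=0$ appear.

\section{Exact Removal of the Tensions}\label{exact}

{\it The change of variables.}
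We keep $g_{ab}$ and $\Psi_i$ fixed and define $\tau'=\chi'+i\rho'$ and $e^{\sigma'}=\rho'e^{\phi'}$ by
\be \tau=\frac{\alpha_1\tau'}{1+c\,\tau'},\qquad e^\sigma=\alpha_1e^{\sigma'},\qquad c\equiv\frac{k-1}{2\zeta}.\label{map}\ee
With $W\equiv|1+c\,\tau'|$, this reads
\be \rho=\frac{\alpha_1\rho'}{W^2},\qquad\chi=\frac{\alpha_1\left(\chi'+c|\tau'|^2\right)}{W^2},\qquad e^\phi=W^2e^{\phi'}.\label{components}\ee

We first check the boundary conditions. Suppose that the primed configuration is conical with
\be \alpha_1'=\alpha_2'=1,\qquad\chi_1'=0,\qquad\chi_2'=2\zeta,\label{primed}\ee
so that it is smooth at both poles. The function $W$ does not vanish between the branes, because $c$ is real and $\rho'>0$. It equals $1$ on brane 1 and $1+2c\zeta=k$ on brane 2. Moreover $W^2=(1+c\chi')^2+c^2\rho'^2$ is smooth in $x^\mu$ and $y^2$, so (\ref{components}) preserves the required smoothness. On brane 1 we get $L\rho/y\to\alpha_1$ and $\chi\to0$. On brane 2 we get
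\be \frac{L\rho}{y}\to\frac{\alpha_1}{k^2}=\alpha_2,\qquad\chi\to\frac{2\zeta\alpha_1}{k}=\chi_2.\ee
These are the conditions (\ref{bc}). The same argument applies to the inverse map $\tau'=\tau/(\alpha_1-c\tau)$, whose denominator equals $\alpha_1$ and $\alpha_1/k$ on the two branes. Hence (\ref{map}) is a bijection between the two spaces of configurations.

Next we transform the action. The M\"obius transformation leaves (\ref{S0}) unchanged, and the shift of $\sigma$ replaces $\kappa$ with
\be \kappa'\equiv\kappa/\sqrt{\alpha_1}.\ee
For the sources we use
\be \tau-\chi_i=\frac{\alpha_1(\tau'-\chi_i')}{(1+c\,\tau')(1+c\,\chi_i')},\qquad\frac{\alpha_1}{(1+c\,\chi_i')^2}=\alpha_i.\ee
Together with (\ref{components}), these give $|\tau-\chi_i|^2/\rho=\alpha_i|\tau'-\chi_i'|^2/\rho'$. It follows that, at every point,
\be \tilde\rho_i=\tilde\rho_i',\qquad e^{\tilde\phi_i}=\frac{\alpha_1}{\alpha_i}\,e^{\tilde\phi_i'}.\ee
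We arrive at our main result:
\be \boxed{\;S=S_0[\kappa';g,\sigma',\tau']+S_1[\tilde G_1',\tilde\phi_1',\Psi_1]+S_2[k\,\tilde G_2',\,\tilde\phi_2'+2\ln k,\,\Psi_2]\;}\label{main}\ee
The right hand side is the action of the same supergravity on a smooth sphere, with $T_1=T_2=0$ and $\zeta$ times the flux of the Salam-Sezgin vacuum.\footnote{The primed model is an auxiliary description of the classical equations, so its flux need not be quantized.} No field equation and no expansion has been used.

\vspace{0.3cm}{\it Independence of the brane tensions.}
An invertible change of variables maps stationary points to stationary points. Eq.~(\ref{main}) therefore has the following consequences.

\begin{enumerate}
\item With pure tension branes, the solutions of the form (\ref{ansatz}) are in one to one correspondence with those of the tensionless model. The induced metric and dilaton are identical on brane 1. On brane 2 the metric is multiplied by $k$ and the dilaton is shifted by $2\ln k$. Since the map is pointwise, the same holds in the region outside any localized source. No regularization is involved here.

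\item With thick sources (\ref{thick}) the correspondence holds everywhere, for any strength and any thickness of the sources.

\item If matter lives on brane 1, its classical gravitational dynamics depends on $\kappa$, $L$, $T_1$, $T_2$, $N$ and $\overline g$ only through $\kappa'$, $L$ and $\zeta$. Either brane can be called brane 1, so there is no need to live where the warp factor is trivial. If both branes carry matter, the only further dependence is the constant rescaling by $k$ in (\ref{main}).
\end{enumerate}

When a flat vacuum exists we have $\zeta=1$. If $\phi_0$ is the vacuum value of the dilaton on brane 1, we can trade $\kappa'$ and $L$ for the KK length and the 4D gravitational constant measured there,
\be \ell\equiv L\,e^{\phi_0/4},\qquad16\pi G_N\equiv\frac{\kappa'^2}{4\pi\ell^2}.\label{GN}\ee
At fixed $\ell$ and $G_N$, the interactions on that brane are then independent of both tensions {\it to all orders in the sources}. The result of \cite{Salvio} is the spin-2 part of the first order.

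The first statement also applies to black holes of the form (\ref{ansatz}). A black hole in one model corresponds to a black hole in the other with the same metric on brane 1. The entropies agree too, because the horizon area divided by $\kappa^2$ involves only $g_{ab}$ and $Le^\sigma/\kappa^2$. This extends the wedge construction of \cite{KK} to compact warped spaces and horizons of any size.

\vspace{0.3cm}{\it A consistent reduction for arbitrary tensions.}
The tensionless model has an $SO(3)$ symmetry that the original one lacks. It can thus be consistently truncated to $\phi'=\phi'(x^\mu)$, $\psi=\psi(x^\mu)$ and
\bea &&g_{ab}\,dx^adx^b=g_{\mu\nu}(x)\,dx^\mu dx^\nu+L^2e^{2\psi}d\theta^2,\nonumber\\
&&\tau'=\zeta(1-\cos\theta)+ie^\psi\sin\theta,\eea
as in the cosmologies of \cite{MN}. With $\Phi\equiv\phi'+2\psi$, the action becomes
\be \frac{4\pi L^2}{\kappa'^2}\int d^4x\sqrt{-g}\,e^\Phi\left[R+(\partial\Phi)^2-2(\partial\psi)^2-\frac{1-2e^{-2\psi}+\zeta^2e^{-4\psi}}{L^2}\right].\label{4D}\ee
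By (\ref{components}), every solution of (\ref{4D}) lifts to an exact 6D solution with conical branes of tensions $T_1$ and $T_2$. Its metric is
\bea ds^2&=&We^{\phi'/2}\left[g_{\mu\nu}dx^\mu dx^\nu+L^2e^{2\psi}\left(d\theta^2+\frac{\alpha_1^2\sin^2\theta}{W^4}\,d\varphi^2\right)\right],\nonumber\\
W^2&=&\cos^2\frac\theta2+k^2\sin^2\frac\theta2+\frac{(k-1)^2}{4}\left(\frac{e^{2\psi}}{\zeta^2}-1\right)\sin^2\theta.\label{lift}\eea
This is not a low energy approximation, since it keeps the field $\psi$, whose mass is at the KK scale. When $k\neq1$ and $\psi$ varies, the warp factor is not a product of a function of $x^\mu$ and a function of $\theta$.

For $\zeta=1$, $\psi=0$, constant $\phi'$ and flat $g_{\mu\nu}$, Eq.~(\ref{lift}) is the GGP solution, which is thus the image of the round sphere. For any $\zeta$, Eq.~(\ref{4D}) has the solution
\be g_{\mu\nu}=\eta_{\mu\nu},\qquad e^\psi=\zeta,\qquad\phi'=v_\mu x^\mu,\qquad v^2=\frac{\zeta^{-2}-1}{L^2}.\ee
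For $\zeta>1$ its lift is the expanding solution of \cite{scaling,CS}. The local KK length is now $\ell=\zeta Le^{\phi'/4}$, and the curvature of brane 1 obeys
\be \ell^2R[\gamma_1]=\frac38\left(\zeta^2-1\right).\ee
So $\zeta$ can be measured on the brane, and the one combination of tensions that survives in (\ref{primed}) cannot be removed.

\section{Spin-2 and Spin-0 Contributions \\ to 4D Effective Gravity}\label{linear}

{\it Linearized equations.}
We now set $\zeta=1$ and compute the complete linear response of a GGP vacuum to the thin source
\be \int d^4x\left(\frac12t^{\mu\nu}h_{\mu\nu}+j\,\delta\phi\right),\qquad\partial_\mu t^{\mu\nu}=0,\label{source}\ee
where $\gamma_{1\,\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$. Minimally coupled matter has $j=0$, and we write $t\equiv t^\mu{}_\mu$. By (\ref{main}) it is enough to work on the round sphere. We drop the primes on the fields, absorb $\phi_0$ in $L$ and in the normalization of $\mathcal A$, and use units with $\ell=1$.

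To control the sums below, we spread the source over a small cap with any axisymmetric profile $f\geq0$ of unit integral,
\be f=\sum_{n\geq0}\frac{2n+1}{4\pi}f_nP_n(\cos\theta).\ee
Then $f_0=1$ and $|f_n|\leq1$, and $f_n\to1$ as the cap shrinks. The brane sees the fields averaged with the same profile. We define
\be s_{\mu\nu}\equiv\kappa'^2t_{\mu\nu}f,\qquad J\equiv\kappa'^2jf,\qquad\Theta\equiv s^\mu{}_\mu+4J,\qquad\mathcal F\equiv\kappa'F/\sqrt2.\ee
In terms of $\hat G_{MN}$, and to first order in the sources, the field equations are
\bea \hat R_{MN}-\hat\nabla_M\hat\nabla_N\phi-\mathcal F_{MP}\mathcal F_N{}^P&=&\frac12s_{MN}-\frac18\Theta\,\hat G_{MN},\nonumber\\
\hat\nabla^2\phi+(\partial\phi)^2-\frac12\mathcal F^2+1&=&-2J,\label{eom}\\
\hat\nabla_M\left(e^\phi\mathcal F^{MN}\right)&=&0,\nonumber\eea
where $s_{MN}$ has only $\mu\nu$ components. The vacuum has $\phi=0$ and $\mathcal F_{AB}=\epsilon_{AB}$. Here $A,B$ are indices on the unit sphere, whose metric and Laplacian are $\Omega_{AB}$ and $\Delta$.

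We look for a solution with $\hat G_{\mu A}=0$, $\mathcal A_\mu=0$ and
\be \hat G_{\mu\nu}=\eta_{\mu\nu}+\hat h_{\mu\nu},\qquad\hat G_{AB}=(1+2\psi)\,\Omega_{AB},\qquad\frac{\kappa'}{\sqrt2}\,\delta\mathcal A_A=-\epsilon_A{}^B\partial_Bb,\ee
where all perturbations depend on $x^\mu$ and $\theta$. The magnetic field in an orthonormal frame is $1+\beta$, with $\beta\equiv\Delta b-2\psi$. Let $\partial^2\equiv\partial^\mu\partial_\mu$, $D\equiv\partial^2+\Delta$ and
\be C\equiv\hat h^\mu{}_\mu+2\phi,\qquad C_\mu\equiv\partial^\nu\hat h_{\mu\nu}-2\partial_\mu(\psi+b).\ee
The $\mu\nu$, $\mu A$ and $AB$ Einstein equations, the dilaton equation and the $A$ component of the Maxwell equation linearize to
\bea &&D\hat h_{\mu\nu}-4\partial_\mu\partial_\nu b+s_{\mu\nu}-\frac14\eta_{\mu\nu}\Theta=\partial_\mu C_\nu+\partial_\nu C_\mu-\partial_\mu\partial_\nu C,\nonumber\\
&&\partial_A\left(C_\mu-\partial_\mu C\right)=0,\nonumber\\
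&&\Omega_{AB}\left(D\psi+2\psi+2\beta-\frac18\Theta\right)=-\frac12\nabla_A\nabla_BC,\label{lin}\\
&&D\phi=2\beta-2J,\nonumber\\
&&\partial_A\left(\partial^2b+\beta+\frac12C\right)=0.\nonumber\eea
The $\mu$ component of the Maxwell equation holds identically.

We expand in $e^{ipx}P_n(\cos\theta)$ with $p^2>0$; other momenta follow by analytic continuation. Then $D^{-1}=-\Pi_n$, where
\be \Pi_n\equiv\frac1{p^2+n(n+1)},\qquad\Pi_{-1}=\Pi_0=\frac1{p^2}.\ee
We first solve (\ref{lin}) with $C$ and $C_\mu$ omitted, and then check that they vanish. The last equation is solved by $\beta=-\partial^2b$, that is $\psi=Db/2$. The third becomes
\be \left(D^2+2D-4\partial^2\right)b=\frac14\Theta.\ee
On the $n$-th harmonic this operator is $(D+2n)(D-2n-2)=(\Pi_{n-1}\Pi_{n+1})^{-1}$. Therefore
\bea b&=&\frac14\Pi_{n-1}\Pi_{n+1}\Theta,\nonumber\\
\phi&=&2\Pi_nJ-\frac14K_n\Theta,\qquad K_n\equiv2p^2\,\Pi_{n-1}\Pi_n\Pi_{n+1},\label{sol}\\
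\hat h_{\mu\nu}&=&\Pi_n\left(s_{\mu\nu}-\frac14\eta_{\mu\nu}\Theta+4p_\mu p_\nu b\right).\nonumber\eea
For this solution
\bea DC&=&\left(4\partial^2b-s^\mu{}_\mu+\Theta\right)+4\beta-4J=0,\nonumber\\
DC_\mu&=&\partial_\mu\left[4\partial^2b+\frac14\Theta-2\left(\frac18\Theta-2\psi-2\beta\right)-4\psi\right]=0.\eea
Since $D$ is invertible, $C=C_\mu=0$ and all of (\ref{lin}) is satisfied.

Any other solution differs from (\ref{sol}) by one without sources. We have just shown that every source (\ref{source}) lies in the image of the linearized operator, which is symmetric. Such a difference therefore does not couple to (\ref{source}), and the interaction derived below is unique.

The metric perturbation seen by matter is $h_{\mu\nu}=\hat h_{\mu\nu}+\eta_{\mu\nu}\phi/2$. Dropping the $p_\mu p_\nu$ term, which is a 4D gauge transformation, its $n$-th harmonic is
\be h_{\mu\nu}=\Pi_n\left(s_{\mu\nu}-\frac14\eta_{\mu\nu}s^\lambda{}_\lambda\right)-\frac18K_n\,\eta_{\mu\nu}\Theta.\label{hn}\ee

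\vspace{0.3cm}{\it Sum over the KK tower.}
On the brane that carries the source, harmonic $n$ enters with weight $(2n+1)f_n^2/(4\pi)$. On the opposite brane there is an extra factor $(-1)^n$. Since $K_n=O(n^{-6})$, we can set $f_n=1$ in the sums over $K_n$ in the thin limit, whatever the shape of the profile. These sums can be done exactly, thanks to the identities
\be (2n+1)K_n=p^2\left(\Pi_{n-1}\Pi_n-\Pi_n\Pi_{n+1}\right),\qquad2p^2\,\Pi_n\Pi_{n+1}=(n+2)\Pi_{n+1}-n\Pi_n.\ee
The first makes the sum on the same brane telescope,
\be \sum_{n\geq0}(2n+1)K_n=p^2\,\Pi_{-1}\Pi_0=\frac1{p^2}.\ee
Using both, we find
\bea \sum_{n\geq0}(-1)^n(2n+1)K_n&=&\Pi_0-\sum_{n\geq0}(-1)^n\left[(n+2)\Pi_{n+1}-n\Pi_n\right]\nonumber\\
&=&\sum_{n\geq0}(-1)^n(2n+1)\Pi_n.\eea

The sums over $\Pi_n$ are averages of the Green function of $p^2-\Delta$. Restoring $\ell$ and writing $M_n^2\equiv n(n+1)/\ell^2$, they are
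\be \Sigma\equiv\sum_{n\geq0}\frac{(2n+1)f_n^2}{p^2+M_n^2},\qquad\overline\Sigma\equiv\sum_{n\geq0}\frac{(-1)^n(2n+1)}{p^2+M_n^2}=\frac{\pi\ell^2}{\cosh\left(\pi\sqrt{p^2\ell^2-1/4}\right)}.\ee
In $\overline\Sigma$ we have taken the thin limit, as the Green function is smooth at the antipode. The sum $\Sigma$ diverges logarithmically in that limit, but the difference of its values at two momenta converges. The divergence is thus a contact term.

From (\ref{sol}), (\ref{hn}) and (\ref{GN}), the fields on the brane that carries the source are
\bea h_{\mu\nu}&=&16\pi G_N\left[\Sigma\left(t_{\mu\nu}-\frac14\eta_{\mu\nu}t\right)-\frac{1}{8p^2}\,\eta_{\mu\nu}(t+4j)\right],\label{h}\\
\delta\phi&=&16\pi G_N\left[2\Sigma\,j-\frac1{4p^2}(t+4j)\right].\label{phi}\eea
For a source on the other brane, rescaled as in (\ref{main}), both $\Sigma$ and $1/p^2$ are replaced by $\overline\Sigma$. This is the complete linear interaction on any GGP vacuum. Between separated sources it is finite and independent of the profile, also when $t\neq0$.

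The residues provide a check. A massive graviton couples to $t_{\mu\nu}-\eta_{\mu\nu}t/3$ \cite{vDVZ}, and what remains at $p^2=-M_n^2$, $n\geq1$, is due to scalars. In the basis of sources $(t/\sqrt{24},\sqrt2\,j)$, and in units of $16\pi G_N(2n+1)$, the scalar residues for the same brane and for opposite branes are
\be \begin{pmatrix}1&0\\0&1\end{pmatrix}\qquad\mbox{and}\qquad\frac{(-1)^n}{2}\begin{pmatrix}-1&-\sqrt3\\-\sqrt3&1\end{pmatrix}.\ee
The second matrix is orthogonal, so the full $4\times4$ residue is nonnegative and has rank two. This matches the known spectrum: there are three scalars at each massive level \cite{Kick}, and one of them vanishes on both branes \cite{LP}.

\vspace{0.3cm}{\it The complete correction to Newton's law.}
For a mass $m$ at rest on brane 1 we have $t_{00}=m\,\delta^{(3)}(\vec x)$ and $j=0$. The potential $V=-h_{00}/2$ at any distance $r>0$ follows from (\ref{h}):
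\be V(r)=-\frac{G_Nm}{r}\left[\frac54+\frac32\sum_{n=1}^\infty(2n+1)\,e^{-\sqrt{n(n+1)}\,r/\ell}\right].\label{V}\ee
If the mass is on brane 2, Eq.~(\ref{main}) multiplies it by $\sqrt k$, and the potential on brane 1 is
\be \overline V(r)=-\frac54\,\frac{G_N\sqrt k\,m}{r}\sum_{n=0}^\infty(-1)^n(2n+1)\,e^{-\sqrt{n(n+1)}\,r/\ell}.\ee

For $r\gg\ell$, the factor $5/4$ is that of the Brans-Dicke theory with $\omega_{BD}=1/2$ found in \cite{Arroja}. For $r\ll\ell$, Eq.~(\ref{V}) gives
\be V\simeq-\frac{3G_N\ell^2m}{r^3}=-\frac{3\kappa^2m}{64\pi^2\alpha_1r^3},\ee
which is the 6D Newton law at the tip of a cone.

The massive part of (\ref{V}) coincides with the series that Ref.~\cite{Salvio} attributes to the gravitons alone. There the transverse traceless field is sourced by $t_{\mu\nu}-\eta_{\mu\nu}t/4$, which is not transverse for a point mass. In fact the coefficient splits as $3/2=4/3+1/6$, with $4/3$ from the gravitons and $1/6$ from the scalars. Between opposite branes the split is $5/4=4/3-1/12$.

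\vspace{0.3cm}{\it Lifting the massless scalar.}
A Brans-Dicke field with $\omega_{BD}=1/2$ is excluded by observation. It can be given a mass by a dilaton potential on a brane \cite{caps}, and (\ref{main}) covers this case. Let us add $-\lambda\,\delta\phi^2/2$ to the Lagrangian of brane 1, with $\lambda>0$, and keep the thickness small but finite. Inserting $j=-\lambda\,\delta\phi$ in (\ref{phi}) gives
\be 4j=\frac{\mu^2(p)}{p^2+\mu^2(p)}\,t,\qquad\frac1{\mu^2(p)}\equiv\frac1{16\pi G_N\lambda}+2\left(\Sigma-\frac1{p^2}\right).\ee
Eq.~(\ref{h}) then becomes
\be \frac{h_{\mu\nu}}{16\pi G_N}=\frac{t_{\mu\nu}-\frac12\eta_{\mu\nu}t}{p^2}+\left(\Sigma-\frac1{p^2}\right)\left(t_{\mu\nu}-\frac14\eta_{\mu\nu}t\right)+\frac{\eta_{\mu\nu}\,t}{8\left[p^2+\mu^2(p)\right]}.\ee
The only massless pole is that of general relativity. For $p$ well below the inverse thickness,
\be \frac1{\mu^2(p)}=\frac1{\mu^2(0)}-2p^2\sum_{n=1}^\infty\frac{2n+1}{M_n^2\left(p^2+M_n^2\right)}.\ee
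Thus $\lambda$ and the thickness enter only through $\mu(0)$, an example of the classical renormalization of codimension two couplings \cite{GW}. The stabilized interaction is fixed by $G_N$, $\ell$ and $\mu(0)$, and again the tensions do not appear.

\section{Final Remarks}

We have shown that 6D chiral gauged supergravity with two conical branes is classically equivalent, in the sector excited by neutral brane matter, to the same theory with no tensions. The tensions rescale the 6D gravitational coupling, set a constant redshift between the branes, and otherwise act only through $\zeta$. Once $\zeta=1$, no classical test of gravity with matter on one brane, weak field or strong field, constrains them further at fixed $G_N$ and $\ell$. This does not solve the cosmological constant problem, because $\zeta=1$ is itself a tuning, of the kind stressed in \cite{GP}.

Three limits of the result should be kept in mind.

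First, the exact statement inside matter refers to the coupling (\ref{thick}). If one drops $w_i$ in (\ref{w}), the map still removes the tensions from the bulk and from the boundary conditions. By (\ref{components}), they then survive in the source through the ratio of $W$ to its value on the brane, which is $1+O(y^2)$. We have not studied the thin limit of this form factor beyond linear order.

Second, the equivalence is classical in the bulk. Modes that break the axial symmetry are not sourced by the branes, but they run in bulk loops, and their masses do depend on the tensions \cite{Salvio,PRS}.

Third, the argument uses the dilaton couplings fixed by supersymmetry, which make $\rho$ and $\chi$ appear in (\ref{S0}) only through the metric of the hyperbolic plane. It does not apply to Einstein-Maxwell theory with a cosmological constant. Nor does it cover more than two branes, or branes that couple directly to the bulk gauge field.

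\end{document}
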